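\documentclass{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\rm(\theenumi)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Spectral invariance and transverse regularity]{Spectral invariance and transverse regularity for algebras of pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

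\begin{abstract}
We determine when the pseudodifferential operators of order $0$ along a Lie groupoid, or along a singular foliation, of a compact manifold $M$ lie in a spectrally invariant algebra that preserves all the ordinary Sobolev spaces of $M$. This happens if, and only if, the exponential growth rate $\lambda$ of the linear holonomy is zero, and the resolvent of a single Laplacian $\Delta$ detects it. When $\lambda>0$, the number of derivatives preserved by $(\Delta+\mu)^{-1}$ is finite and asymptotic to $\sqrt\mu/\lambda$. No assumption is made on volume growth, amenability, or isotropy. As an application, a logarithmic change of the smooth structure produces such an algebra for every fibered calculus on a manifold with corners.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a closed manifold, the $L^2$-inverse of an elliptic operator is pseudodifferential, and so it preserves every Sobolev space. Suppose now that an operator is elliptic only in the directions of a Lie algebra $\F$ of vector fields on a compact manifold $M$, possibly with corners. Leafwise operators on foliations are of this kind, and so are the geometric operators on many non-compact manifolds, once these are compactified. The inverse of such an operator gains no regularity across the leaves or at the boundary. One would like to know whether it at least loses none.

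The answer depends on $\F$. For the vector field $X=x\partial_x$ of the $b$-calculus \cite{Me}, the equation $(X^*X+\mu)u=0$ has the solution $x^\alpha$, where $\alpha=\sqrt{\mu+1/4}-1/2$, and the resolvent preserves only about $\sqrt\mu$ derivatives at $x=0$. For the cusp vector field $x^2\partial_x$, the corresponding solution is flat at $x=0$.

The natural framework for this question is Gramsch's theory of $\Psi^*$-algebras \cite{Gr}. If an operator lies in such an algebra, then so do its inverse, its holomorphic functions and, when the range is closed, its Moore--Penrose inverse. Lauter, Monthubert, and Nistor \cite{LMN} set out to embed the calculus of a groupoid in a $\Psi^*$-algebra that remembers the smooth structure. Their general constructions control derivatives along the fibers. For the transverse derivatives they obtained a positive result for the generalized cusp calculi on a manifold with boundary, and they recalled Lauter's theorem that the same result fails for the $b$-calculus.

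In this paper we measure smoothness by the ordinary Sobolev spaces $H^s(M)$, whose intersection is $\CI(M)$, and we solve the resulting problem for all Lie groupoids with connected fibers over $M$ and, when $M$ is closed, for all singular foliations. Let $X_1,\dots,X_N$ generate $\F$, and put $\Delta=\sum X_i^*X_i$. Let $\lambda\ge0$ be the largest exponential rate, per unit of length, at which the flows of $\F$ expand vectors normal to the leaves. Theorem \ref{thm.main} shows that the following are equivalent:
\begin{itemize}
\item $\lambda=0$;
\item the operators of order $0$ lie in a $\Psi^*$-algebra that acts on every $H^s(M)$;
\item the inverse of every $L^2$-invertible elliptic operator acts on every $H^s(M)$;
\item the single operator $(\Delta+1)^{-1}$ acts on every $H^s(M)$.
\end{itemize}
When $\lambda$ is positive, it measures the failure of spectral invariance. An operator $P$ of order $0$ and propagation $\ell$ has spectral radius at most $e^{\lambda\ell s}\|P\|_{L^2\to L^2}$ on $H^s(M)$ (Theorem \ref{thm.radius}). Moreover, if $s(\mu)$ is the supremum of the $s$ for which $(\Delta+\mu)^{-1}$ is bounded on $H^s(M)$, then $s(\mu)$ is finite for every $\mu>0$, and (Theorem \ref{thm.threshold})
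$$
 \lim_{\mu\to\infty}\frac{s(\mu)}{\sqrt\mu}=\frac1\lambda .
$$

Several sufficient conditions for transverse regularity are known. Kohn and Nirenberg \cite{KN} showed that a degenerate elliptic equation preserves a given number of derivatives when its zeroth order coefficient is large enough. Freidlin \cite{Fr} obtained such results by differentiating the stochastic flow, and gave an example of limited regularity. Krylov's quasiderivatives \cite{Kr} refine this method by discarding directions along the noise. For groupoids, there are positive results for tempered group actions \cite{Sc}, fibered cusps \cite{MM}, Riemannian foliations \cite{AK}, and certain boundary groupoids \cite{So}. Sobolev thresholds given by expansion rates of covectors are also familiar for Anosov flows; see \cite{Dy}. Two of our tools have older models. The norms of Section \ref{Sec.3} are adapted norms in the spirit of Mather \cite{Ma}, and the rescaling in Section \ref{Sec.4} is analogous to Barrett's argument for the worm domain \cite{Ba}.

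Let us also say what is not done here. Our results concern the action of operators on $M$. Smoothness of their kernels on the groupoid, which is what \cite[Section 5]{LMN} proves for cusps, is a different property, and we do not characterize it. Nor do we decide whether a resolvent can preserve $\CI(M)$, with a loss of derivatives, when $\lambda>0$.

{\sc Section} \ref{Sec.1} contains an interpolation method for constructing $\Psi^*$-algebras. In {\sc Section} \ref{Sec.2} we define $\lambda$ and recall the pseudodifferential calculus. {\sc Section} \ref{Sec.3} applies the method to this calculus and bounds $s(\mu)$ from below. In {\sc Section} \ref{Sec.4} we linearize the resolvent along a leaf and bound $s(\mu)$ from above. The main theorems follow in {\sc Section} \ref{Sec.5}, and {\sc Section} \ref{Sec.6} treats manifolds with corners.

\section{$\Psi^*$-algebras acting on a Sobolev scale}\label{Sec.1}

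Throughout, $M$ is a compact manifold with corners, regarded as a domain in a closed Riemannian manifold $\widetilde M$. For $s\ge0$, the space $H^s=H^s(M)$ consists of the restrictions of elements of $H^s(\widetilde M)$. For an integer $k$ we use the norm $\|u\|_k^2=\sum_{i\le k}\|\nabla^iu\|^2$. Since $M$ is a Lipschitz domain, complex interpolation gives $[L^2,H^k]_{s/k}=H^s$. For an operator $a$, we write $\|a\|$ for its norm on $L^2$, and $\|a\|_s$ and $r_s(a)$ for its norm and spectral radius on $H^s$.

\subsection{Definitions}

\begin{definition}
A unital algebra $\A$ of bounded operators on $L^2$ is \emph{spectrally invariant} if it contains the inverse of each of its elements that is invertible on $L^2$. It is a \emph{$\Psi^*$-algebra} if, in addition, it is closed under adjoints and carries a Fr\'echet topology finer than the norm topology. It is \emph{submultiplicative} if submultiplicative seminorms define that topology.
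\end{definition}

A $\Psi^*$-algebra is closed under holomorphic functional calculus \cite{Gr}, \cite[Proposition 1]{LMN}.

\begin{definition}
A \emph{gauge of order $k$} is a Hilbert seminorm $[\,\cdot\,]$ on $H^k$ such that $\|u\|+[u]$ is equivalent to $\|u\|_k$. Fix gauges $[\,\cdot\,]_j$ of orders $k_j\to\infty$, and let $\tau\ge0$. An operator $a$ has \emph{type $\tau$} if it is bounded on every $H^k$, $k\ge0$, and there are numbers $\eps_j\to0$ and $C_j$ such that
$$
 [au]_j\le e^{(\tau+\eps_j)k_j}[u]_j+C_j\|u\|_{k_j-1}\qquad\text{for all } u\in H^{k_j}.
$$
\end{definition}

\subsection{An interpolation method}
A crude estimate of very high order yields a sharp estimate of any fixed order.

\begin{proposition}\label{prop.abstract}
Fix a sequence of gauges as above.
\begin{enumerate}
\item If $a$ has type $\tau$, then $r_s(a)\le e^{\tau s}\|a\|$ for all $s\ge0$.
\item Every unital $*$-algebra $\A_0$ of operators of type $0$ is dense in a submultiplicative $\Psi^*$-algebra that acts continuously on every $H^s$.
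\end{enumerate}
\end{proposition}

\begin{proof}
For $0<h\le1$, give $H^{k_j}$ the norm $(\|u\|^2+h^2[u]_j^2)^{1/2}$. For $s\le k_j$, give $H^s$ the norm obtained by interpolation with $L^2$. Let $n_{j,s}(a)$ be the upper limit, as $h\to0$, of the resulting operator norm of $a$. This is a submultiplicative seminorm, and
\begin{equation}\label{eq.interp}
 r_s(a)\le n_{j,s}(a)\le\|a\|^{1-s/k_j}\,n_{j,k_j}(a)^{s/k_j},
 \qquad n_{j,k_j}(a)\le C_j'(\|a\|+\|a\|_{k_j}).
\end{equation}
For every $\delta>0$ we have $\|u\|_{k_j-1}\le\delta[u]_j+C_{j,\delta}\|u\|$. Hence the lower order term in the definition of the type disappears as $h\to0$, and an operator of type $\tau$ satisfies $n_{j,k_j}(a)\le\max(\|a\|,e^{(\tau+\eps_j)k_j})$. Therefore
\begin{equation}\label{eq.limsup}
 \limsup_{j\to\infty}n_{j,s}(a)\le e^{\tau s}\|a\|,
\end{equation}
which proves (a).

For $s\in\N$, let $q_s(a)$ be the supremum of $\|b\|$, $\|b\|_s$, and $n_{j,s}(b)$, over $b\in\{a,a^*\}$ and over all $j$ with $k_j\ge s$. By \eqref{eq.interp}, each $n_{j,s}$ is continuous for the norms $\|\cdot\|_k$. It follows that the operators with all $q_s$ finite form a submultiplicative Fr\'echet $*$-algebra. By \eqref{eq.limsup} this algebra contains $\A_0$, and we let $\A$ be the closure of $\A_0$ in it.

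By continuity, \eqref{eq.limsup} holds on $\A$ with $\tau=0$, for $s\in\N$. In particular, $r_k(a)\le\|a\|$ for $a\in\A$ and $k\in\N$. Suppose that $\|a\|<\theta<1$, and fix $s$. For all but finitely many $j$ we have $n_{j,s}(a)\le\theta$, and so $n_{j,s}(a^n)\le\theta^n$. For the other $j$, \eqref{eq.interp} and the bound on $r_{k_j}(a)$ give $n_{j,s}(a^n)=O(\theta^n)$. The same applies to $a^*$. Thus $q_s(a^n)=O(\theta^n)$, and $(1-a)^{-1}\in\A$. Finally, if $a\in\A$ is invertible on $L^2$, then $1-a^*a/\|a\|^2$ has norm less than $1$, and so $a^{-1}=(a^*a)^{-1}a^*\in\A$.
\end{proof}

\section{Singular foliations and their transverse exponent}\label{Sec.2}

\subsection{Definitions}
Let $X_1,\dots,X_N$ be real smooth vector fields on $M$, tangent to all faces, such that
\begin{equation}\label{eq.bracket}
 [X_i,X_j]=\sum_lc_{ij}^lX_l,\qquad c_{ij}^l\in\CI(M).
\end{equation}
The $\CI(M)$-module $\F$ that they generate is called a \emph{singular foliation}. By Hermann's theorem \cite{He}, its orbits, or \emph{leaves}, are injectively immersed submanifolds whose tangent spaces are spanned by the $X_i$.

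The flow of $X\in\F$ acts on the normal bundle $\nu=TM|_L/TL$ of each leaf $L$. This action is the \emph{linear holonomy}; see \cite{AZ}. We denote its generator by $\hat X$. The map $X\mapsto\hat X$ preserves brackets. It is also $\CI(M)$-linear, because $X$ is tangent to $L$. Hence the $\hat X_i$ satisfy \eqref{eq.bracket} with the same coefficients. The dual spaces $\nu_x^*$ of all the leaves together form the closed set
$$
 \Sigma=\{\xi\in T^*M:\ \xi(X_1)=\dots=\xi(X_N)=0\}.
$$

Let $\D(t)$ be the set of time $t$ maps of the vector fields $\sum w_i(\cdot)X_i$, where $w:[0,t]\to\R^N$ is measurable and $|w|\le1$. These maps depend continuously on $w$ in the weak$^*$ topology, so $\D(t)$ is compact in the $\mathcal C^1$ topology. It increases with $t$, it is closed under inversion, and $\D(t)\D(t')=\D(t+t')$. Each $\Phi\in\D(t)$ preserves the leaves and $\Sigma$. We write $\hat\Phi$ for its action on $\nu$, and $\Phi_*=(\Phi^{-1})^*$ for its action on covectors.

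\begin{definition}
Let $\Lambda(t)$ be the least number $\ge1$ such that $|\Phi^*\xi|\le\Lambda(t)|\xi|$ for all $\Phi\in\D(t)$ and $\xi\in\Sigma$. The \emph{transverse exponent} is
$$
 \lambda=\lim_{t\to\infty}t^{-1}\log\Lambda(t).
$$
\end{definition}

The limit exists because $\Lambda$ is submultiplicative, and it does not depend on the metric. Since $X\mapsto\hat X$ is $\CI(M)$-linear, a change of generators changes $\lambda$ by at most a bounded factor. So the condition $\lambda=0$ depends only on $\F$.

\begin{lemma}\label{lem.ray}
\begin{enumerate}
\item If $0<\lambda'<\lambda$, there are $x\in M$ and $\Phi_n\in\D(n)$, $n\ge1$, such that the restriction of $\hat\Phi_n$ to $\nu_x$ has norm at least $e^{\lambda'n}$.
\item Suppose that there is a Borel function $\psi:\Sigma\smallsetminus0\to(0,\infty)$ that is positively homogeneous of degree one and invariant under all $\D(t)$. Then $\lambda=0$.
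\end{enumerate}
\end{lemma}

\begin{proof}
On the compact space $\D(1)^\N\times\{\xi\in\Sigma:|\xi|=1\}$, consider the continuous map and the continuous function
$$
 \vartheta(\Theta_1,\Theta_2,\dots;\xi)=(\Theta_2,\dots;\Theta_{1*}\xi/|\Theta_{1*}\xi|),
 \qquad\varphi=\log|\Theta_{1*}\xi|.
$$
The Birkhoff sums of $\varphi$ are $\varphi_n=\log|(\Theta_n\cdots\Theta_1)_*\xi|$. Suppose that at each point $\varphi_n>-\lambda'n$ for some $n\ge1$. By compactness, this $n$ can be taken bounded. Concatenation then gives $\varphi_n\ge-\lambda'n-C$ everywhere and for all $n$. Thus $\Lambda(n)\le e^{\lambda'n+C}$, a contradiction. So at some point $\varphi_n\le-\lambda'n$ for all $n$, and (a) follows by duality.

If $\lambda>0$, averaging along the orbit of that point yields a $\vartheta$-invariant probability measure with $\int\varphi<0$. Under the hypothesis of (b), however, $\varphi_n=\log\psi-\log\psi\circ\vartheta^n$. Then the uniformly bounded functions $\varphi_n/n$ tend to $0$ in measure, and $\int\varphi=0$.
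\end{proof}

\subsection{Lifting to a ball}
For $w\in\R^N$, put $\Phi_w=\exp(\sum w_iX_i)\in\D(|w|)$. The following standard lemma, which underlies the bi-submersions of \cite{AS}, gives estimates that are uniform over all the leaves.

\begin{lemma}\label{lem.lift}
There are a ball $B=\{|w|<r_0\}\subset\R^N$ and frames $Y_1^x,\dots,Y_N^x$ on $\overline B$, smooth in $(x,w)\in M\times\overline B$, with the following properties. We have $Y_i^x=\partial_{w_i}$ at $w=0$. The map $w\mapsto\Phi_wx$ sends $Y_i^x$ to $X_i$. For $\eta\in\nu_x$, the map $w\mapsto\hat\Phi_w\eta$ sends $Y_i^x$ to $\hat X_i$.
\end{lemma}

\begin{proof}
Let the matrix $a(t)$ solve
$$
 \dot a_{mj}+\sum_{i,l}w_i\,c_{il}^m(\Phi_{tw}x)\,a_{lj}=\delta_{mj},\qquad a(0)=0.
$$
By \eqref{eq.bracket}, the field $\sum_la_{lj}(t)X_l(\Phi_{tw}x)$ solves the variational equation for $\partial_{w_j}(\Phi_{tw}x)$, so the two are equal. The same computation applies to the $\hat X_i$. Since $a(1)$ is the identity when $w=0$, we may invert it for small $w$.
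\end{proof}

Since the $X_i$ are tangent to the faces, $X_i^*=-X_i-\dv X_i$. Hence $\Delta=\sum X_i^*X_i$ satisfies $(\Delta u)(\Phi_wx)=-\cL_x[u(\Phi_wx)]$, where
\begin{equation}\label{eq.lifted}
 \cL_x=\sum_i(Y_i^x)^2+\sum_i(\dv X_i)(\Phi_wx)\,Y_i^x .
\end{equation}
The operators $\cL_x$ form a smooth compact family of elliptic operators on $B$, with leading coefficients $\delta_{ij}+O(|w|)$.

\subsection{Pseudodifferential operators}
For $\mathbf w\in B^n$, write $\Phi_{\mathbf w}=\Phi_{w_n}\cdots\Phi_{w_1}$. We let $\Psi^m(\F)$ consist of the finite sums of operators
\begin{equation}\label{eq.K}
 K_\kappa u(x)=\int\kappa(x,\mathbf w)\,u(\Phi_{\mathbf w}x)\,d\mathbf w,
\end{equation}
where $\kappa$ has compact support in $M\times B^n$ and is of one of two kinds. Either $\kappa$ is smooth, or $n=1$ and the Fourier transform of $\kappa$ in $w$ is a classical symbol of order $m$. The sum has \emph{propagation $\ell$} if all its kernels are supported in $\sum|w_i|\le\ell$.

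We assume from now on that we are in one of two situations.
\begin{itemize}
\item $M$ has no boundary. Then $\Psi^m(\F)$ is the calculus of Androulidakis and Skandalis \cite{AS}, acting on $M$.
\item The $X_i$ are the anchors of sections that generate the Lie algebroid of a Lie groupoid $\G$ over $M$ with connected source fibers. Then $\Psi^m(\F)$ is the image of $\Psi^m(\G)$ in the vector representation \cite{NWX,LN}. This includes all manifolds with a Lie structure at infinity \cite{ALN}.
\end{itemize}
We use the following facts from these references. The union of the $\Psi^m(\F)$ is a filtered unital algebra, closed under formal adjoints. Operators of order $0$ are bounded on $L^2$. An elliptic $P\in\Psi^m(\F)$ has a parametrix $Q\in\Psi^{-m}(\F)$, so that $1-QP$ has order $-\infty$. The operator $\Delta$ is elliptic and essentially self-adjoint on $\CI(M)$.

Operators of positive order are identified with their closures in $L^2$. For $\mu>0$ we put
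$$
 R_\mu=(\Delta+\mu)^{-1},\qquad s(\mu)=\sup\{s\ge0:\ R_\mu\text{ is bounded on }H^s\}.
$$
By interpolation, $R_\mu$ is bounded on $H^s$ for $0\le s<s(\mu)$.

\section{Adapted Sobolev norms}\label{Sec.3}

\subsection{Construction of the gauges}
A flow of $\F$ may expand covectors outside $\Sigma$ much faster than $e^{\lambda t}$. The corresponding derivatives are longitudinal, however, and we shall integrate them by parts.

\begin{proposition}\label{prop.gauges}
There is a sequence of gauges for which every $P\in\Psi^0(\F)$ of propagation $\ell$ has type $\lambda\ell$.
\end{proposition}

\begin{proof}
For a diffeomorphism $\Theta$ and a covariant tensor field $\omega$, put $|\omega|_\Theta=|\Theta^*\omega|\circ\Theta^{-1}$. This is the pointwise norm for the metric pushed forward by $\Theta$, and
\begin{equation}\label{eq.cocycle}
 |\Phi^*\omega|_\Theta=|\omega|_{\Phi\Theta}\circ\Phi .
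\end{equation}

\emph{The gauges.} Fix $j\ge1$, and put $\eps=1/j$ and $\lambda'=\lambda+\eps$. Choose $T$ such that $\Lambda(t)\le e^{\lambda't}$ for $t\ge T$. By compactness, there are finitely many pairs $(t_\alpha,\Theta_\alpha)$, with $t_\alpha\le T$ and $\Theta_\alpha\in\D(t_\alpha)$, that have the following property:
\begin{equation}\label{eq.net}
 \begin{gathered}
 \text{if $t\le T$ and $\Phi\in\D(t)$, then there is $\alpha$ such that}\\
 t_\alpha\le t+\eps\quad\text{and}\quad|\xi|_\Phi\le e^\eps|\xi|_{\Theta_\alpha}\ \text{ for all }\xi\in T^*M.
 \end{gathered}
\end{equation}
We include the pair $(0,\mathrm{id})$. For a field $\omega$ of $k$-tensors, define
$$
 \{\omega\}_\alpha=e^{-\lambda'kt_\alpha}\big\||\omega|_{\Theta_\alpha}\big\|_{L^2},\qquad
 \{\omega\}^2=\sum_\alpha\{\omega\}_\alpha^2,\qquad [u]=\{\nabla^ku\}.
$$
Then $[\,\cdot\,]$ is a gauge of order $k$. We shall choose $k=k_j$ at the end.

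It suffices to consider $P=K_\kappa$. We write $C_P$ for constants that depend on $\kappa$ but not on $j$ or $k$. We write $\equiv$ for equality up to a term whose $L^2$-norm is $O(\|u\|_{k-1})$, with a constant that may depend on $\kappa$, $j$, and $k$. Differentiating \eqref{eq.K}, we obtain
$$
 \nabla^kPu\equiv\mathbf P\nabla^ku,\qquad\text{where}\quad
 \mathbf P\omega=\int\kappa(\cdot,\mathbf w)\,\Phi_{\mathbf w}^*\omega\,d\mathbf w .
$$
Indeed, the other terms are operators of order $0$ applied to derivatives of $u$ of order less than $k$. As $\mathbf P$ is itself a matrix of operators of order $0$, this also shows that $P$ is bounded on $H^k$.

\emph{Smooth kernels.} Let $\kappa$ be smooth, and put $\|\kappa\|_1=\int\sup_x|\kappa|\,d\mathbf w$ and $\tau_j=\lambda'(\ell+\eps)+\eps$. Fix $\alpha$, and let $t=t_\alpha+\ell$. If $t\le T$, then \eqref{eq.cocycle} and \eqref{eq.net}, applied to $\Phi\Theta_\alpha\in\D(t)$, give
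\begin{equation}\label{eq.step}
 \{\Phi^*\omega\}_\alpha\le C_P\,e^{\tau_jk}\{\omega\},\qquad\Phi\in\D(\ell).
\end{equation}
Here $C_P$ accounts for the Jacobian of $\Phi$.

Suppose next that $t>T$. Let $E$ be the symmetric endomorphism of $T^*M$ with $\langle E\xi,\xi\rangle=\sum\xi(X_i)^2$, and let $\Pi=(1+\delta^{-1}E)^{-1}$. Then $\Pi$ maps the unit ball bundle into $\{|\xi|\le1,\ \langle E\xi,\xi\rangle\le\delta\}$. As $\delta\to0$, these compact sets decrease to the unit ball bundle of $\Sigma$. Since $\D(t)$ is compact, for small $\delta$ we have
$$
 |\Pi\xi|_{\Phi\Theta_\alpha}\le e^\eps\Lambda(t)|\xi|\le e^{\eps+\lambda't}|\xi|,\qquad\xi\in T^*M,\ \Phi\in\D(\ell).
$$
Using the pair $(0,\mathrm{id})$, we conclude that \eqref{eq.step} holds with $\Phi^*\Pi^{\otimes k}\omega$ on the left.

Now $(1-\Pi)\xi=\sum\xi(X_i)\beta_i$ for some smooth $1$-forms $\beta_i$. Therefore the components of $(1-\Pi^{\otimes k})\nabla^ku$ have the form $v_0+\sum X_iv_i$, with $\|v_i\|=O(\|u\|_{k-1})$. By Lemma \ref{lem.lift}, $(X_iv_i)(\Phi_{\mathbf w}x)$ is a derivative of $v_i(\Phi_{\mathbf w}x)$ in the variable $w_n$. Integration by parts gives $\mathbf P\nabla^ku\equiv\mathbf P\Pi^{\otimes k}\nabla^ku$. Summing over $\alpha$, we get
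\begin{equation}\label{eq.smooth}
 [Pu]\le C_PC_j\|\kappa\|_1e^{\tau_jk}[u]+O(\|u\|_{k-1}),
\end{equation}
where $C_j$ depends only on $j$, and $C_P$ depends only on $\ell$.

\emph{Singular kernels.} Now let $n=1$ and let $\kappa$ have order $0$, so that $|\kappa|\le C_P|w|^{-N}$ for $w\ne0$. For each $\alpha$, embed $(T^*M,|\cdot|_{\Theta_\alpha})$ isometrically in a trivial Euclidean bundle. The map $\Phi_w^*:T^*_{\Phi_wx}M\to T_x^*M$ is then the restriction of a smooth matrix $J(x,w)$ with $J(x,0)=1$. Choose $b$ such that $\|J-1\|\le b|w|$ for all $\alpha$, and choose $0<r<r_0$ with $br\le\eps$. Both numbers depend only on $j$, and
$$
 \|J^{\otimes k}-1\|\le kb|w|e^{\eps k}\qquad\text{for }|w|\le r.
$$

Use a cut-off function to write $\kappa=\kappa_0+\kappa_1$, with $\kappa_0$ supported in $|w|\le r$ and $\kappa_1$ in $|w|\ge r/2$. Then $\kappa_1$ is smooth, $\|\kappa_1\|_1\le C_P(1+|\log r|)$, and \eqref{eq.smooth} applies to it. It also follows that $\|K_{\kappa_0}\|\le C_P(1+|\log r|)$. In the trivial bundle, the part of $\mathbf P\omega$ that comes from $\kappa_0$ is
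$$
 (K_{\kappa_0}\otimes1)\omega+\int\kappa_0\,(J^{\otimes k}-1)\,(\omega\circ\Phi_w)\,dw .
$$
The second kernel has order $-1$, so it is an integrable function, and the second operator has norm at most $C_Pkbr\,e^{\eps k}$.

Altogether, after enlarging $C_j$,
$$
 [Pu]\le C_PC_j\,k\,e^{\tau_jk}[u]+O(\|u\|_{k-1}).
$$
Choose $k_j\ge j$ with $C_jk_j\le e^{k_j/j}$. This choice does not depend on $P$. Since $\tau_j\to\lambda\ell$, the operator $P$ has type $\lambda\ell$.
\end{proof}

Propositions \ref{prop.abstract} and \ref{prop.gauges} together give our first result.

\begin{theorem}\label{thm.radius}
If $P\in\Psi^0(\F)$ has propagation $\ell$, then $r_s(P)\le e^{\lambda\ell s}\|P\|$ for all $s\ge0$.
\end{theorem}

\subsection{Regularity of the resolvent}

\begin{proposition}\label{prop.lower}
If $\lambda>0$, then $\liminf_{\mu\to\infty}s(\mu)/\sqrt\mu\ge1/\lambda$.
\end{proposition}

\begin{proof}
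Fix a small $\rho>0$, and let $\mu$ be large in terms of $\rho$. The constants $C$ and $C'$ will depend on neither. Let $G_x$ be the Dirichlet Green function on $\{|w|<3\rho\}$ with $(\mu-\cL_x^t)G_x=\delta_0$. Then $G_x\ge0$ and $\int G_x\le1/\mu$. Choose a cut-off function $\chi$ that equals $1$ for $|w|\le\rho$ and vanishes for $|w|\ge\rho+\rho^2$. Let $Q\in\Psi^{-2}(\F)$ have the kernel $\chi G_x$, and let $S$ have the smooth kernel $[\cL_x^t,\chi]G_x$. By \eqref{eq.lifted}, we have $Q(\Delta+\mu)=1-S$, and hence $Q=(1-S)R_\mu$.

Interior estimates on balls of radius $\mu^{-1/2}$ give $G_x\le C\mu^{N/2}$ on the sphere $|w|=\rho^2$. If $\alpha=(1-C\rho)\sqrt\mu$, then $e^{-\alpha|w|}$ is a supersolution of $\mu-\cL_x^t$ on $\rho^2\le|w|\le3\rho$. By the maximum principle, $G_x\le C\mu^{N/2}e^{-\alpha(|w|-\rho^2)}$ on that set. On the support of $d\chi$, interior estimates give the same bound for $\nabla G_x$, up to a factor $C\sqrt\mu$. Thus, for large $\mu$,
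$$
 \|S\|\le e^{-(1-C'\rho)\rho\sqrt\mu}.
$$
Since $S$ has propagation $\rho+\rho^2$, Theorem \ref{thm.radius} gives $r_s(S)<1$ whenever $(1+\rho)\lambda s<(1-C'\rho)\sqrt\mu$. For these $s$, the series $R_\mu=\sum_nS^nQ$ converges in operator norm on $H^s$. Let $\mu\to\infty$ and then $\rho\to0$.
\end{proof}

\section{The resolvent linearized along a leaf}\label{Sec.4}

We now turn to the upper bound for $s(\mu)$. We first show that regularity of $R_\mu$ passes to a resolvent on the normal bundle of any leaf. Positivity then forces that resolvent to preserve the order of vanishing at the zero section. An expanding holonomy limits this order.

\subsection{The linear model}
Extend the $X_i$ to $\widetilde M$, and consider the Stratonovich equation
$$
 dx=\sqrt2\sum_iX_i\circ dW_i+\sum_i(\dv X_i)X_i\,dt .
$$
Its solution is a flow $\phi_t$ of diffeomorphisms, and $\sup_x\E\|D\phi_t^{\pm1}(x)\|^p\le C_pe^{C_pt}$ for every $p\ge1$ \cite{Ku}. For smooth $f$ we have $R_\mu f=\int_0^\infty e^{-\mu t}\,\E(f\circ\phi_t)\,dt$ on $M$.

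Fix a leaf $L$ of codimension $c>0$, with its induced Riemannian measure. We identify $\nu$ with $TL^\perp$ and write its points as $\eta=(x,z)$. Let $\nu^+\subset\nu$ be the bundle of closed convex cones of vectors that point into $M$. It equals $\nu$ if $L$ lies in the interior, and it is invariant under all $\hat\Phi$.

Consider the same stochastic equation on $\nu$, with $\hat X_i$ in place of $X_i$. By Lemma \ref{lem.lift}, its solution starting at $\eta\in\nu_x$ is the image under $w\mapsto\hat\Phi_w\eta$ of the diffusion generated by $\cL_x$, until the latter leaves $B$. These exit times are uniformly positive in probability, so there is no explosion. Thus, almost surely, $\phi_tx\in L$, and the solution $\hat\phi_t\eta$ is the class of $D\phi_t(x)z$ modulo $TL$. For $F$ bounded or non-negative, put
$$
 \hat T_tF=\E(F\circ\hat\phi_t),\qquad\hat R_\mu F=\int_0^\infty e^{-\mu t}\hat T_tF\,dt .
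$$
These operators commute with dilations in $z$.

For $g\ge0$ on $L$, extended by zero to $M$, the area formula gives $\int_Lg\circ\phi_t\le\int_Lg\,\|D\phi_t^{-1}\|^{\dim L}$. Taking expectations, and then using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq.area}
 \begin{gathered}
 \int_L\E(g\circ\phi_t)\le Ce^{Ct}\int_Lg,\\
 \big\|\E\big[(g\circ\phi_t)\|D\phi_t\|^j\big]\big\|_{L^2(L)}\le C_je^{C_jt}\|g\|_{L^2(L)}.
 \end{gathered}
\end{equation}
Since $\hat\phi_t$ is linear and invertible on the fibers, the first inequality also shows that $\hat T_t$ and $\hat R_\mu$ respect equality almost everywhere.

Let $\cH^k$ be the Hilbert space of functions $F$ on $\nu^+$ such that $\partial_z^jF\in L^2(\nu^+)$ for $j\le k$.

\begin{lemma}\label{lem.transfer}
If $R_\mu$ is bounded on $H^k$, then $\hat R_\mu$ maps the non-negative elements of $\cH^k$ into $\cH^k$.
\end{lemma}

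\begin{proof}
Let $F\in\CI_c(\nu)$ and $j\le k$. Put $e_r(x,z)=\exp_x(rz)\in\widetilde M$. On any relatively compact open subset of $\nu$, the map $e_r$ is an embedding for small $r>0$, with Jacobian $r^c(1+O(r))$. The indicator function of $e_r^{-1}(M)$ tends to that of $\nu^+$, locally uniformly off the boundary of $\nu^+$. Let $f_r=F\circ e_r^{-1}$, extended by zero. Only the derivatives in $z$ produce negative powers of $r$, and so
$$
 r^{j-c/2}\|f_r\|_j\longrightarrow\|\partial_z^jF\|_{L^2(\nu^+)}\qquad(r\to0).
$$

Let $V$ be a relatively compact open subset of the interior of $\nu^+$, and put $U_r=(R_\mu f_r)\circ e_r$ on $V$. The chain rule gives
$$
 \|\partial_z^jU_r\|_{L^2(V)}\le(1+o(1))\,r^{j-c/2}\|R_\mu\|_j\|f_r\|_j .
$$

Fix $\eta=(x,z)\in V$. The curve $r\mapsto\phi_t(e_r\eta)$ starts at $y=\phi_tx\in L$ with velocity $D\phi_t(x)z$. Let $K\subset L$ be the projection of the support of $F$. If $y\in K$, tubular coordinates at $y$ show that $f_r(\phi_te_r\eta)\to F(\hat\phi_t\eta)$. If $y\notin K$, both expressions vanish for small $r$, because the supports of the $f_r$ shrink to the compact set $K$. Hence $U_r\to\hat R_\mu F$ pointwise and boundedly. As $V$ is arbitrary,
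$$
 \|\partial_z^j\hat R_\mu F\|_{L^2(\nu^+)}\le\|R_\mu\|_j\,\|\partial_z^jF\|_{L^2(\nu^+)} .
$$

By density, $\hat R_\mu$ extends to an operator $R'$ that is bounded on $L^2(\nu^+)$ and on $\cH^k$. For $0\le W\in L^2(\nu^+)$, the Borel measure $F\mapsto\int W\hat R_\mu F$ and the density $R'^*W$ agree on test functions, so they coincide. Therefore $R'F=\hat R_\mu F$ for all $0\le F\in L^2(\nu^+)$.
\end{proof}

\subsection{Orders of vanishing}

\begin{lemma}\label{lem.descent}
Suppose that $R_\mu$ is bounded on $H^k$, and let $m$ be an integer with $0\le m<k-c/2$. If $F\in\cH^k$ is non-negative and vanishes near the zero section, then there is $g\in L^2(L)$ such that $\hat R_\mu F(x,z)\le g(x)|z|^m$ almost everywhere on $\nu^+$.
\end{lemma}

\begin{proof}
The cones $\nu_x^+$ satisfy a uniform cone condition. By the Sobolev embedding theorem, each $U\in\cH^k$ is of class $\mathcal C^m$ in $z$ for almost every $x$, and
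$$
 g_U(x)=\sum_{i\le m}\sup_z|\partial_z^iU(x,z)|
$$
belongs to $L^2(L)$. Let $o(U)$ be the largest $j\in\{0,\dots,m\}$ such that the $z$-derivatives of $U$ of order less than $j$ vanish at $z=0$ for almost every $x$. Then $|U(x,z)|\le g_U(x)|z|^i$ for all $i\le o(U)$.

Suppose that $0\le F\in\cH^k$ is arbitrary and that $U=\hat R_\mu F$ satisfies $j:=o(U)<o(F)$. We claim that then $o(\hat R_\mu U)<o(U)$. Here $U$ and $\hat R_\mu U$ belong to $\cH^k$ by Lemma \ref{lem.transfer}.

The leading term $\sigma(x,z)=\lim_nn^jU(x,z/n)$ is non-negative. Since $j<m$, it is positive on a set of positive measure. Evaluate the identity
$$
 U=\int_0^te^{-\mu t'}\hat T_{t'}F\,dt'+e^{-\mu t}\hat T_tU
$$
at $(x,z/n)$, multiply by $n^j$, and let $n\to\infty$. By \eqref{eq.area}, the contribution of the integral is $O(1/n)$ almost everywhere, and dominated convergence applies to the last term. Hence $\sigma=e^{-\mu t}\hat T_t\sigma$ almost everywhere, for each $t$. By Fatou's lemma,
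$$
 \liminf_{n\to\infty}n^j\,\hat R_\mu U(x,z/n)\ge\hat R_\mu\sigma(x,z)=\int_0^\infty\sigma(x,z)\,dt=\infty
$$
almost everywhere on $\{\sigma>0\}$. This excludes $o(\hat R_\mu U)\ge j$ and proves the claim.

Iterating the claim would produce an infinite decreasing sequence of non-negative integers. So $o(\hat R_\mu F)\ge o(F)$ for every non-negative $F\in\cH^k$. For $F$ as in the statement, $o(F)=m$.
\end{proof}

\subsection{Lower bounds along a path}
For $\eta,\eta'\in\nu$, let $d(\eta,\eta')\in[0,\infty]$ be the infimum of the $t$ such that $\eta'=\hat\Phi\eta$ for some $\Phi\in\D(t)$. Given $\rho>0$ and a function $U\ge0$, put
$$
 \underline U(\eta)=\inf\{U(\eta'):d(\eta,\eta')\le\rho^2\}.
$$

\begin{lemma}\label{lem.harnack}
There are $C,\rho_0>0$, independent of $L$, with the following property. Let $0<\rho\le\rho_0$ and $\mu>0$, and put $\gamma=(1+C\rho)\sqrt\mu+C\rho^{-2}$. Then there is $c_0=c_0(\mu,\rho)>0$ such that, for every Borel function $F\ge0$ on $\nu$, the function $U=\hat R_\mu F$ satisfies
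$$
 U\ge c_0\underline F\qquad\text{and}\qquad
 \underline U(\eta)\ge e^{-\gamma(t+\rho)}\,\underline U(\hat\Phi\eta)\quad\text{for all }\Phi\in\D(t).
$$
\end{lemma}

\begin{proof}
The frames $Y_i^x$ differ from the standard frame by $O(|w|)$. So, if $\rho_0$ is small, the map $w\mapsto\hat\Phi_w\eta$ is $2$-Lipschitz for $d$ on $\{|w|\le6\rho\}$. The first inequality follows by running the lifted diffusion until it leaves $\{|w|\le\rho^2/2\}$.

For the second one, it suffices to obtain the factor $e^{-\gamma\rho}$ when $t\le\rho$. Let $d(\eta,\eta')\le\rho^2$, with $\eta'\in\nu_x$. Lift a path from $\eta'$ to $\hat\Phi\eta$ by means of the frame $Y_i^x$. This gives $\hat\Phi\eta=\hat\Phi_{w_1}\eta'$, with $|w_1|\le\rho':=(1+C_1\rho)\rho$. On the shell $\rho^2/2\le|w-w_1|\le\rho'+\rho$, consider
$$
 v(w)=e^{-\alpha|w-w_1|}-e^{-\alpha(\rho'+\rho)} .
$$
We have $\cL_xv\ge\alpha\big((1-C_2\rho)\alpha-C_2\rho^{-2}\big)e^{-\alpha|w-w_1|}$. Hence $\cL_xv\ge\mu v$ if $\alpha=(1+C_3\rho)\sqrt\mu+C_3\rho^{-2}$ with $C_3$ large.

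On the inner ball, $U(\hat\Phi_w\eta')\ge\underline U(\hat\Phi\eta)$. If that ball contains $0$, we are done. Otherwise, let $\zeta$ be the time at which the lifted diffusion leaves the shell. Since $v\le1$ on the inner sphere and $v=0$ on the outer one, the strong Markov property and It\^o's formula give
$$
 U(\eta')\ge\E\big[e^{-\mu\zeta}U(\hat\phi_\zeta\eta')\big]\ge v(0)\,\underline U(\hat\Phi\eta).
$$
Finally, $\alpha\rho\ge1$, so $v(0)\ge\frac12e^{-\alpha\rho'}\ge e^{-\gamma\rho}$ if $C$ is large.
\end{proof}

\begin{proposition}\label{prop.upper}
There is $C$ such that, if $\lambda>0$, then
$$
 \lambda\,s(\mu)\le(1+C\rho)\sqrt\mu+C\rho^{-2}\qquad\text{for all }\mu>0\text{ and }0<\rho\le\rho_0 .
$$
\end{proposition}

\begin{proof}
Suppose that $R_\mu$ is bounded on $H^k$ for an integer $k>\dim M$, and put $m=k-\dim M$. Let $0<\lambda'<\lambda$. Take $x$ and $\Phi_n$ from Lemma \ref{lem.ray}(a), and let $L$ be the leaf through $x$. Its codimension is positive. Below, the constants $c_i>0$ do not depend on $n$ or $t$.

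We first construct a weight on $L$. Choose $\beta_0\in\mathcal C_c(L)$, with $0\le\beta_0\le1$, equal to $1$ on $\{\Phi_wx:|w|\le r_0/2\}$. Regard it as a function on $\nu$, and put $\beta=\hat R_{\mu_1}\beta_0$, where $\mu_1$ is fixed and larger than the first constant in \eqref{eq.area}. Then $\beta$ is a bounded integrable function on $L$, so $\beta\in L^2(L)$. Lemma \ref{lem.harnack}, applied with $\mu_1$ and $\rho_0$, gives
\begin{equation}\label{eq.weight}
 \beta(\Phi x)\ge c_1e^{-\gamma_1t},\qquad\Phi\in\D(t),
\end{equation}
where $\gamma_1$ is independent of $L$, $\mu$, and $\rho$.

Let $0\le\chi\in\CI_c(0,\infty)$ be equal to $1$ on $[1/2,2]$. Put $F(y,z)=\beta(y)\chi(|z|)$ and $U=\hat R_\mu F$. Then $F\in\cH^k$, and $U$ is continuous on each fiber, by dominated convergence. By Lemma \ref{lem.descent}, there is a point $x'\in L$ such that
\begin{equation}\label{eq.flat}
 U(x',z)\le c_2|z|^m\qquad\text{for all }z\in\nu_{x'}^+ .
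\end{equation}

Write $x=\Theta x'$ with $\Theta\in\D(t_0)$. The cone $\nu_{x'}^+$ contains a basis of $\nu_{x'}$. Hence there are $z_n\in\nu_{x'}^+$, with $|z_n|\le c_3e^{-\lambda'n}$, such that $\eta_n=\hat\Phi_n\hat\Theta(x',z_n)$ is a unit vector over $\Phi_nx$. If $\rho_0$ is small, \eqref{eq.weight} shows that $F\ge c_4e^{-\gamma_1n}$ within distance $2\rho^2$ of $\eta_n$. The two inequalities of Lemma \ref{lem.harnack} now give
$$
 U(x',z_n)\ge e^{-\gamma(n+t_0+\rho)}\,\underline U(\eta_n)\ge c_5e^{-(\gamma+\gamma_1)n}.
$$
Comparing with \eqref{eq.flat} as $n\to\infty$, we get $m\lambda'\le\gamma+\gamma_1$. Let $\lambda'\to\lambda$. Since $k$ may be any integer with $\dim M<k<s(\mu)$, we obtain $\lambda(s(\mu)-\dim M-1)\le\gamma+\gamma_1$. Enlarging $C$ completes the proof.
\end{proof}

\section{Spectral invariance}\label{Sec.5}

\subsection{The theorems}
In Proposition \ref{prop.upper}, let $\mu\to\infty$ and then $\rho\to0$. Together with Proposition \ref{prop.lower}, this proves the following theorem.

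\begin{theorem}\label{thm.threshold}
If $\lambda>0$, then $s(\mu)<\infty$ for every $\mu>0$, and $s(\mu)/\sqrt\mu\to1/\lambda$ as $\mu\to\infty$.
\end{theorem}

\begin{remark}
The constant $\lambda$ in Theorem \ref{thm.radius} is optimal for every $\F$ with $\lambda>0$. Indeed, the proof of Proposition \ref{prop.lower} would turn a smaller constant into a contradiction with Theorem \ref{thm.threshold}.
\end{remark}

\begin{theorem}\label{thm.main}
The following conditions are equivalent.
\begin{enumerate}
\item $\lambda=0$.
\item $\Psi^0(\F)$ is dense in a submultiplicative $\Psi^*$-algebra that acts continuously on $H^s(M)$ for all $s\ge0$.
\item $\Psi^0(\F)$ is contained in a spectrally invariant algebra whose elements map $H^k(M)$ into itself for all $k\in\N$.
\item If $P\in\Psi^m(\F)$, $m\ge0$, is elliptic and invertible on $L^2(M)$, then $P^{-1}$ is bounded on $H^s(M)$ for all $s\ge0$.
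\item $(\Delta+1)^{-1}$ is bounded on $H^s(M)$ for all $s\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{prop.abstract}(b) and \ref{prop.gauges} show that (a) implies (b). Clearly (b) implies (c), and (d) implies (e). By Theorem \ref{thm.threshold}, (e) implies (a).

It remains to deduce (d) from (c). Let $\A$ be the algebra in (c), let $Q$ be a parametrix of $P$, and put $S=1-QP$. The operators $Q$ and $S$ map $L^2$ into the domain of $P$, and the row $W=(PQ,PS)$ has entries in $\Psi^0(\F)$. For $u$ in the domain of $P$ we have $u=QPu+Su$, so $Pu=W(Pu,u)$. Thus $W$ and $P$ have the same range. In particular $W$ is onto, and $WW^*\in\Psi^0(\F)$ is invertible. Therefore
$$
 P^{-1}=(Q,S)\,W^*(WW^*)^{-1}\in\A .
$$
The closed graph theorem and interpolation now give (d).
\end{proof}

\subsection{Generalized inverses}

\begin{corollary}
Let $\lambda=0$, and let $P\in\Psi^m(\F)$, $m\ge0$, be elliptic with closed range in $L^2$. Then the orthogonal projection $p$ onto $\ker P$ and the Moore--Penrose inverse $P^+$ are bounded on every $H^s(M)$. If $\ker P$ is finite-dimensional, it is contained in $\CI(M)$.
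\end{corollary}

\begin{proof}
Let $\A$ be the algebra of Theorem \ref{thm.main}(b), and let $Q$, $S$, and $W$ be as above. If a self-adjoint element of $\A$ has closed range, then its kernel projection and its Moore--Penrose inverse are holomorphic functions of it, and so belong to $\A$. This applies to $WW^*$. It also applies to $a=(1-S)^*(1-S)+(PS)^*PS$. Indeed, $a$ vanishes on $\ker P$, and
$$
 \operatorname{dist}(u,\ker P)\le\|(1-S)u\|+C\|PSu\|,
$$
so $a$ has closed range and kernel $\ker P$. Hence $p\in\A$, and $P^+=(1-p)(Q,S)W^*(WW^*)^+\in\A$. Finally, $p$ maps $\CI(M)$ onto a dense subspace of $\ker P$ that consists of smooth functions.
\end{proof}

\section{Calculi on manifolds with corners}\label{Sec.6}

In this section $\F$ comes from a Lie groupoid $\G$, and each hyperface $H$ of $M$ has a defining function $x_H$, with $0\le x_H<1$.

\subsection{Fibered structures}

\begin{definition}
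We call $\F$ \emph{fibered} if, in each open face $Z$ of $M$, the interior included, the leaves are the components of the fibers of a submersion $\pi_Z:Z\to Y_Z$.
\end{definition}

The $b$- and $c_n$-calculi on manifolds with corners \cite{LMN} are fibered. So are the edge and $0$-calculi \cite{Mz}, and the fibered cusp and scattering calculi \cite{MM}.

\begin{proposition}\label{prop.corners}
\begin{enumerate}
\item If $\F$ is fibered and $X_ix_H\in x_H^2\,\CI(M)$ for all $i$ and $H$, then $\lambda=0$.
\item If some $X\in\F$ vanishes at a point $p\in H$ and $(x_H^{-1}Xx_H)(p)\ne0$, then $\lambda>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose metrics on the $Y_Z$. Let $0\ne\xi\in\Sigma$ lie over $Z$. Then $\xi|_{TZ}=\pi_Z^*\theta$ for a covector $\theta$ on $Y_Z$, which the flows leave unchanged. If $\theta\ne0$, put $\psi(\xi)=|\theta|$. If $\theta=0$, then $\xi=\sum_{H\supset Z}a_H\,dx_H$, and we put $\psi(\xi)=\sum|a_H|$. By hypothesis, the flows preserve $dx_H$ along $H$. So $\psi$ is invariant, and Lemma \ref{lem.ray}(b) applies.

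(b) Write $X=\sum b_iX_i$ and put $w=(b_i(p))$. The maps $\Phi_{tw}$ fix $p$, and they multiply $dx_H\in\Sigma_p$ by $e^{bt}$, where $b=(x_H^{-1}Xx_H)(p)$.
\end{proof}

The conditions of Theorem \ref{thm.main} therefore hold for the $c_n$-calculi with $n\ge2$, with corners of any codimension, and for the fibered cusp and scattering calculi. They fail for the $b$-, edge, and $0$-calculi, whose vector fields include $x\partial_x$.

\subsection{The logarithmic differential structure}
It was observed in \cite[Section 4]{LMN} that the $b$-groupoid and the cusp groupoid differ only in their smooth structures. The same device removes the obstruction for every fibered calculus.

Let $M_{\log}$ be the logarithmic blow-up of $M$ \cite{HMM}. It is the same topological space, with $y_H=-1/\log x_H$ in place of $x_H$ as boundary coordinate. Multiplying $x_H$ by a positive smooth function $a$ replaces $y_H$ by $y_H/(1-y_H\log a)$, so this structure is well defined. For the same reason, $\G_{\log}$ is a Lie groupoid over $M_{\log}$. The identity map $M_{\log}\to M$ is smooth, and
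\begin{equation}\label{eq.log}
 X_iy_H=y_H^2\,(x_H^{-1}X_ix_H).
\end{equation}
Thus the $X_i$ are smooth on $M_{\log}$. They generate the singular foliation $\F_{\log}$ of $\G_{\log}$, and $\Psi^m(\F)\subset\Psi^m(\F_{\log})$.

\begin{theorem}\label{thm.log}
If $\F$ is fibered, then $\Psi^0(\F)$ is contained in a submultiplicative $\Psi^*$-algebra on $L^2(M_{\log})$ that acts continuously on all the spaces $H^s(M_{\log})$. The inverse of every elliptic operator of order $m\ge0$ that is invertible on $L^2(M_{\log})$ preserves $\CI(M_{\log})$.
\end{theorem}

\begin{proof}
The open faces and their leaves are unchanged, so $\F_{\log}$ is fibered. By \eqref{eq.log} and Proposition \ref{prop.corners}(a), its transverse exponent is zero. Now apply Theorem \ref{thm.main} to $\F_{\log}$.
\end{proof}

\end{document}
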